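\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)}}

\renewcommand{\S}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Yau's problem for immersed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yau's problem, curve diffusion flow, regular homotopy, elastic rod}
\subjclass[2020]{53E40, 53A04, 35B40, 35K59}

\begin{abstract}
Yau asked whether one closed planar curve can be evolved into another by a parabolic curvature flow. We answer this question for arbitrary smooth immersed curves. To each target curve we attach an explicit fourth-order flow, which is local and autonomous and whose normal velocity has the leading term of curve diffusion. If the turning number is nonzero, then every immersion with that turning number stays immersed for all time and converges exponentially to a congruent copy of the target. For turning number zero the same holds once the initial curve is suitably rotated and parametrised. The main step is a global uniqueness theorem for the equilibria of a closed elastic rod that is easily stretched.
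\end{abstract}

\maketitle

\section{Introduction}

Curvature flows usually drive a curve towards a shape selected by the equation, most often a circle.
In 2007 Yau raised the converse question, recorded by Lin and Tsai \cite{LT09}: can a parabolic curvature flow be used to evolve one given closed curve into another?
In the formulation of \cite{CWW24}, one fixes a \emph{target} and looks for a flow that carries as many \emph{source} curves as possible to it.
A flow of immersions preserves the turning number, and by the Whitney--Graustein theorem \cite{Whi37} there is no other topological obstruction.

The known answers require much more than equal turning numbers.
Lin and Tsai \cite{LT09} treated convex curves of equal length, provided that the curvature stays bounded.
Gao and Zhang \cite{GZ19} settled the convex case up to scaling; see \cite{GL94,CZ99} for earlier anisotropic flows, and \cite{MSW23} for higher-order and star-shaped variants.
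Gao \cite{Gao20} treated locally convex curves with equal elastic energy.
Cuthbertson, Wheeler and Wheeler \cite{CWW24} allowed any embedded target, with sources that are normal graphs in a tubular neighbourhood of it.
Each of these flows matches the points of the two curves by a fixed rule, such as the Gauss map or the nearest point projection, and no such rule is available for general curves.
To our knowledge, arbitrary immersed sources have been handled only for special targets, notably multiply covered circles, by curve straightening \cite{LS85,Wen95}.

The aim of this paper is to remove all assumptions on the shapes of the source and the target.
We do so by letting the matching evolve together with the curve.
The flow contains neither integral terms nor explicit dependence on time, and it is determined by the target alone.

Let $\S=\R/\mathbb Z$ and identify $\R^2$ with $\mathbb C$.
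Fix a smooth immersed target $\gamma_*:\S\to\R^2$ with turning number $\omega\in\mathbb Z$.
Choosing the unit of length, we assume that $\gamma_*$ is parametrised by arclength, so that $\gamma_*'=e^{i\theta_*}$, with curvature $k_*=\theta_*'$.
For a smooth immersion $\gamma:\S\to\R^2$ with the same turning number, write
\[
\gamma_x=vT,\qquad T=e^{i\theta},\qquad N=iT,\qquad r=\sqrt v,\qquad \psi=\theta-\theta_*,
\]
where $v=|\gamma_x|$.
The function $\psi$ is periodic, and $\psi_x=vk-k_*$, where $k$ is the curvature of $\gamma$.
Given $\varepsilon>0$, we define the energy $E=B+\varepsilon S$ by
\[
B(\gamma):=\int_{\S}\Big(\frac12\psi_x^2+F(x,\psi)\Big)dx,
\qquad
S(\gamma):=\int_{\S}\Big(r_x^2+\big(r-r^{-1}\big)^2\Big)dx .
\]
If $\omega\ne0$ we take $F\equiv0$, and let $\U$ be the set of \emph{all} smooth immersions with turning number $\omega$.
If $\omega=0$, then $F$ is the explicit barrier \eqref{eq:F} below, and $\U$ is the open set of immersions on which it is defined.
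One may view $B$ and $S$ as the bending and stretching energies of a closed rod with natural shape $\gamma_*$.

We study the gradient flow of $E$ for the metric $\int|\cdot|^2v^2dx$, which we call the \emph{shape relaxation flow}:
\begin{equation}\label{SRF}\tag{SRF}
\partial_t\gamma=v^{-2}\,\partial_xP,\qquad P:=\sigma T+\mu N,\qquad \gamma(\cdot,0)=\gamma_0,
\end{equation}
where
\[
\sigma:=\varepsilon\Big(1-\frac1{r^4}-\frac{r_{xx}}r\Big),\qquad \mu:=\frac{F_\psi-\psi_{xx}}{v}.
\]
This is a strongly parabolic system.
In terms of the arclength derivative $\partial_s=v^{-1}\partial_x$, its normal velocity is
\[
\IP{\partial_t\gamma}{N}=\frac1v\Big(-(vk)_{ss}+\Big(\frac{k_*'+F_\psi}{v}\Big)_s+\sigma k\Big).
\]
Thus the curve moves with the curve diffusion velocity $-k_{ss}$, corrected by terms with at most three derivatives of $\gamma$.
The tangential velocity adjusts the matching $\gamma(x,t)\leftrightarrow\gamma_*(x)$.

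\subsection{Uniqueness of stationary solutions}

The target minimises $E$, but a gradient flow could stop at some other critical point.
Our first result rules this out when stretching is cheap.

\begin{thm}\label{thm:stationary}
For every target $\gamma_*$ there is $\varepsilon_0=\varepsilon_0(\gamma_*)>0$ such that, if $0<\varepsilon\le\varepsilon_0$, then every stationary solution of \eqref{SRF} in $\U$ has the form $e^{i\beta}\gamma_*+b$ with $\beta\in\R$ and $b\in\R^2$.
If $\omega=0$, then $e^{i\beta}=1$.
\end{thm}

No bound on the energy is assumed, so one value of $\varepsilon$ serves for the whole of $\U$.

\subsection{Convergence to the target}

Our second result solves Yau's problem with the largest possible class of sources.

\begin{thm}\label{thm:main}
Let $\omega\neq0$ and $0<\varepsilon\le\varepsilon_0(\gamma_*)$.
Let $\gamma_0:\S\to\R^2$ be any smooth immersion with turning number $\omega$.
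Then \eqref{SRF} has a unique smooth solution, which exists and is immersed for all $t\ge0$.
Moreover, there are $\beta\in\R$, $b\in\R^2$ and $\delta>0$ such that, for every integer $m\ge0$ and some $C_m<\infty$,
\[
\big\|\gamma(\cdot,t)-(e^{i\beta}\gamma_*+b)\big\|_{C^m}\le C_me^{-\delta t}\qquad\text{for all }t\ge0.
\]
\end{thm}

For turning number zero every shape is still allowed as a source, but the initial matching has to be chosen.

\begin{thm}\label{thm:zero}
Let $\omega=0$ and $0<\varepsilon\le\varepsilon_0(\gamma_*)$.
Every smooth immersion with turning number zero belongs to $\U$ after a rotation and an orientation-preserving reparametrisation.
For every $\gamma_0\in\U$ the conclusion of Theorem \ref{thm:main} holds with $\beta=0$.
\end{thm}

Instead of rotating the source, we may rotate the target together with its flow.
This gives a parabolic form of the Whitney--Graustein theorem, which is not itself used in the proofs.

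\begin{cor}
A smooth oriented closed immersed planar curve can be evolved through immersions into another, up to rotation and translation, by a local autonomous parabolic flow if and only if the two turning numbers agree.
\end{cor}

\begin{rem}
The flow \eqref{SRF} depends on the parametrisation, and it reaches the target only up to a rigid motion.
In Section \ref{subsec:obstruction} we show that neither feature can be removed in general.
We do not claim that \eqref{SRF} preserves embeddedness.
For embedded curves, Proposition \ref{prop:embedded} gives a separate, nonlocal flow that does so and attracts every embedded source.
\end{rem}

We now describe the argument.
At a stationary solution the force $P$ is a constant vector $\varepsilon Q$, the Lagrange multiplier of the closing condition.
The main difficulty is to bound $Q$ independently of $\varepsilon$ and of the energy.
For $\omega\neq0$ and large $Q$, the tangent angle behaves like a pendulum coupled to the stretch $r$.
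The pendulum must pass over its top, and positivity of $r$ forces it to do so quickly.
A classical averaging device then shows that $r$ varies more than the closing condition permits.
Once $Q$ is bounded, the closing condition also shows that $Q=0$ for small $\varepsilon$.

For a circular target with $\omega\ne0$ and a curve of constant speed, $2B$ is the scale-invariant oscillation of curvature, used as a Lyapunov functional near circles in \cite{W13,MW26}.
In the last step above we control the translation modes by comparing the frame of the curve with that of the model, as is done for multiply covered circles in \cite[Lemma 3.7]{MW26}.
The higher-order estimates use the interpolation method of \cite{DKS02}.
A different gradient flow coupling a closed wire to a density is studied in \cite{DLR24}.

The paper is arranged in three further sections.
Section \ref{sec:stationary} treats stationary solutions and contains the proof of Theorem \ref{thm:stationary}.
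Section \ref{sec:flow} establishes Theorems \ref{thm:main} and \ref{thm:zero}.
Section \ref{sec:discussion} collects obstructions, the embedded case, and some open problems.

\section{Uniqueness of stationary solutions}\label{sec:stationary}

Unless indicated otherwise, integrals are over $\S$ with respect to $dx$, and $\|\cdot\|_p$ is the corresponding $L^p$-norm.
In this section $C$ denotes a positive constant depending only on $\gamma_*$ (and on the barrier chosen for it), whose value may vary.

\subsection{The energy and the admissible class}

We begin by defining $F$ and $\U$ for $\omega=0$.
The tangent angle of any closed immersed curve has oscillation greater than $\pi$.
Otherwise $\IP{T}{e}\ge0$ for some unit vector $e$; then $\int vT=0$ gives $\IP Te\equiv0$, so $T$ is constant, which is impossible.
We may therefore choose the axes so that $\min\theta_*<-\pi/2$ and $\max\theta_*>\pi/2$.
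Consider the four quadrants
\[
J_j:=\Big(\frac{(j-3)\pi}2,\frac{(j-2)\pi}2\Big),\qquad j=1,2,3,4.
\]
On its way from a minimum to a maximum, $\theta_*$ visits them in order.
Hence there are disjoint closed arcs $I_1',\dots,I_4'\subset\S$ of positive length, in this cyclic order, with $\theta_*(I_j')\subset J_j$.
Choose smooth functions $\varphi_j:\S\to[0,1]$ supported in $I_j'$ and equal to $1$ on a closed arc $I_j$ of positive length.
Let $\X$ be the set of the eight smooth functions
\[
\chi=\frac{\varphi_j}{\theta_*-c},\qquad 1\le j\le4,\quad c\in\partial J_j,
\]
extended by zero outside $I_j'$, and set
\begin{equation}\label{eq:F}
F(x,\psi):=\sum_{\chi\in\X}f\big(\chi(x)\psi\big),\qquad f(y):=(1+y)^{-10}+10y-1\quad(y>-1).
\end{equation}
The class $\U$ consists of the smooth immersions with turning number zero that have an angle function $\theta$ with $1+\chi\psi>0$ for all $\chi\in\X$.
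Since
\begin{equation}\label{eq:z}
1+\chi\psi=(1-\varphi_j)+\varphi_j\,\frac{\theta-c}{\theta_*-c}\qquad\text{on }I_j',
\end{equation}
such a function satisfies $\theta(I_j)\subset J_j$, and in particular it is unique.

\begin{lem}\label{lem:admissible}
Let $\omega=0$.
Every smooth immersion with turning number zero lies in $\U$ after a rotation and an orientation-preserving reparametrisation.
\end{lem}

\begin{proof}
As for the target, after a rotation there are four disjoint arcs, in cyclic order, on which $\theta$ takes values in $J_1,\dots,J_4$ respectively.
Reparametrise so that these arcs are $I_1',\dots,I_4'$, and apply \eqref{eq:z}.
\end{proof}

From now on $\omega$ is arbitrary.
For $\gamma\in\U$ we put
\[
\tilde\psi:=\begin{cases}\psi-\int\psi&(\omega\ne0),\\ \psi&(\omega=0),\end{cases}
\qquad
\tilde\gamma:=e^{i(\psi-\tilde\psi)}\gamma_* .
\]
Thus $\tilde\gamma$ is a rotated copy of the target, with unit tangent $\tilde T=\tilde\gamma_x=e^{-i\tilde\psi}T$.
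Both curves are closed, so
\begin{equation}\label{eq:closing}
\int vT=0,\qquad \int\tilde T=0,\qquad\text{and also}\qquad |T-\tilde T|\le|\tilde\psi|.
\end{equation}

\begin{lem}\label{lem:coercive}
For every $\gamma\in\U$ the following hold.
\begin{enumerate}
\item $0\le F\le\tilde\psi F_\psi$ and $\|\tilde\psi\|_\infty^2\le CB$.
\item If $\omega=0$, then $1+\chi\psi\ge C^{-1}(1+B)^{-1/4}$ for all $\chi\in\X$.
\end{enumerate}
In particular, $E(\gamma)=0$ if and only if $\gamma$ is a translate of $\tilde\gamma$.
\end{lem}

\begin{proof}
For $\omega\ne0$, (i) is Poincar\'e's inequality.
Let $\omega=0$.
The function $f$ is convex with $f(0)=f'(0)=0$, so $0\le f(y)\le yf'(y)$.
On $I_1$ we have $|\psi|<\pi/2$, and the two functions $\chi$ with $j=1$ satisfy $2/\pi\le|\chi|\le C$ there.
As $f''$ has a positive lower bound on $(-1,C]$, we obtain $\psi^2\le CF$ on $I_1$.
Thus $\psi^2\le CB$ at some point, and $\|\psi_x\|_2^2\le2B$ gives (i).

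For (ii), let $z=1+\chi\psi$.
Then $z^{-10}\le F+11$, $\|z_x\|_2^2\le CB$, and $z=1$ somewhere.
Hence
\[
\max z^{-4}\le1+4\|z_x\|_2\|z^{-5}\|_2\le C(1+B).
\]
Finally, by (i), $E=0$ is equivalent to $\tilde\psi\equiv0$ and $v\equiv1$.
\end{proof}

A variation $\phi$ of $\gamma$ changes $v$ by $\IP{\phi_x}{T}$ and $\theta$ by $v^{-1}\IP{\phi_x}{N}$.
Therefore
\begin{equation}\label{eq:variation}
dE(\gamma)[\phi]=\int\IP{P}{\phi_x}=-\int\IP{P_x}{\phi}.
\end{equation}
We will also use twice the following consequence of integration by parts, valid for every $\gamma\in\U$:
\begin{equation}\label{eq:stretch}
\int\sigma\,(v-1)=\varepsilon\int(1+r^{-2})\Big(r_x^2+(r-r^{-1})^2\Big)\ge\varepsilon S.
\end{equation}

\subsection{The equilibrium equations}

Let $\gamma\in\U$ be stationary.
Then $P=\varepsilon Q$ for a constant vector $Q\in\R^2$, that is,
\begin{align}
r_{xx}&=\big(1-\IP QT\big)r-r^{-3},\label{eq:r}\\
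-\psi_{xx}+F_\psi&=\varepsilon r^2\IP QN.\label{eq:psi}
\end{align}
We write $q:=|Q|$.

\begin{lem}\label{lem:basic}
Every stationary solution in $\U$ has the following properties.
\begin{enumerate}
\item $r^{-4}\le1+q$ and $r_x^2\le(1+q)r^2$.
\item $\int(r_x^2+r^2)\le\sqrt{1+q}$, $\ \min r\le1$, and $\max r^2\le2\sqrt{1+q}$.
\item If $\IP QT\ge\kappa$ on an interval of length $\ell$, then $\kappa\le1+\pi^2/\ell^2$.
\item $B\le C\varepsilon^2q^2(1+q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $y=r_x/r$ satisfies $y_x+y^2+r^{-4}=1-\IP QT\le1+q$.
Evaluate this at a minimum of $r$, where $y_x\ge0$, and at the extrema of $y$, where $y_x=0$.

(ii) Multiply \eqref{eq:r} by $r$ and integrate.
The term containing $Q$ vanishes by \eqref{eq:closing}, so
\[
\int(r_x^2+r^2)=\int r^{-2}\le\sqrt{1+q}.
\]
The equality excludes $\min r>1$.
Consequently $\max r^2\le1+2\int|rr_x|\le2\sqrt{1+q}$.

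(iii) Let the interval be $[a,a+\ell]$ and $g(x)=\sin(\pi(x-a)/\ell)$.
Since $r>0$, equation \eqref{eq:r} and two integrations by parts give
\[
(1-\kappa)\int_a^{a+\ell}rg\ge\int_a^{a+\ell}r_{xx}g
=\frac\pi\ell\big(r(a)+r(a+\ell)\big)-\frac{\pi^2}{\ell^2}\int_a^{a+\ell}rg .
\]
Discard the positive boundary term and divide by $\int_a^{a+\ell}rg$.

(iv) Multiply \eqref{eq:psi} by $\tilde\psi$.
By (ii) and Lemma \ref{lem:coercive}(i),
\[
B\le\int\big(\psi_x^2+\tilde\psi F_\psi\big)\le\varepsilon q\|\tilde\psi\|_\infty\int r^2\le C\varepsilon q\sqrt{1+q}\,\sqrt B.\qedhere
\]
\end{proof}

\subsection{A uniform bound on the force}

The next estimate is the heart of the paper.
We make no attempt to optimise the numerical constants.

\begin{prop}\label{prop:force}
There is $M=M(\gamma_*)$ such that, if $0<\varepsilon\le10^{-10}$, then $q\le M$ for every stationary solution in $\U$.
\end{prop}

\begin{proof}
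Write $Q=qe^{i\vartheta}$ with $\vartheta\in[-\pi,\pi]$.

Suppose first that $\omega=0$, and choose $j$ with $\vartheta\in\overline{J_j}$.
By \eqref{eq:z}, Lemma \ref{lem:coercive}(ii) and Lemma \ref{lem:basic}(iv), on $I_j$ the angle $\theta$ lies in $J_j$ at distance at least $d:=C^{-1}(1+q)^{-3/4}$ from $\partial J_j$.
Thus $|\theta-\vartheta|\le\pi/2-d$ and $\IP QT\ge q\sin d\ge2qd/\pi$ on $I_j$.
Lemma \ref{lem:basic}(iii) yields $q(1+q)^{-3/4}\le C$, which bounds $q$.

Now let $\omega\ne0$, so that $F\equiv0$.
Put $K:=\|k_*'\|_\infty$ and $\lambda:=2\cdot10^5$.
We assume that $q$ is large in terms of $K$ and $\omega$ only, in particular
\begin{equation}\label{eq:qlarge}
q>\max\big\{\lambda^2,\ \lambda(1+18K),\ 72\pi^2\omega^2\big\},
\end{equation}
and derive a contradiction.
Regard $\alpha:=\theta-\vartheta$ and $R:=\sqrt\varepsilon\,r$ as functions of $\xi:=\sqrt q\,x\in\R$, and denote $d/d\xi$ by a dot.
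Since $\IP QT=q\cos\alpha$ and $\IP QN=-q\sin\alpha$, equations \eqref{eq:r} and \eqref{eq:psi} become
\begin{equation}\label{eq:pendulum}
\ddot R=-R\cos\alpha+\frac{R-\varepsilon^2R^{-3}}q,
\qquad
\ddot\alpha=R^2\sin\alpha+\frac{k_*'}q .
\end{equation}
The period in $\xi$ is $\sqrt q$, and Lemma \ref{lem:basic}(i),(ii) give
\begin{equation}\label{eq:Rbounds}
\dot R^2\le2R^2,\qquad \min R^2\le\varepsilon,\qquad \int_0^{\sqrt q}\dot R^2\,d\xi\le2\varepsilon .
\end{equation}

\emph{Step 1: an almost conserved quantity.}
Let
\[
H:=\tfrac12\dot\alpha^2+\dot R^2+R^2\cos\alpha,\qquad h:=\max H .
\]
We claim that
\begin{equation}\label{eq:H}
h\ge\tfrac1{18},\qquad \min H\ge\tfrac9{10}h .
\end{equation}
As $\omega\ne0$, the function $\alpha$ maps $\R$ onto $\R$.
Hence there is an interval on which $\alpha$ stays in $[-\pi/3,\pi/3]$ and passes from one endpoint to the other.
On it $\IP QT\ge q/2\ge1+q/4$, so by Lemma \ref{lem:basic}(iii) its length in $\xi$ is at most $2\pi$.
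It therefore contains a point with $|\dot\alpha|\ge1/3$ and $\cos\alpha>0$, and there $H\ge1/18$.

Next, \eqref{eq:pendulum} implies
\[
\frac d{d\xi}\Big(H-\frac{\varepsilon(r^2+r^{-2})}q\Big)=\frac{k_*'\,\dot\alpha}q .
\]
By Lemma \ref{lem:basic} we have $r^2+r^{-2}\le3\sqrt{1+q}$ and $\dot\alpha^2\le2h+2R^2\le2h+4\sqrt{1+q}$.
Integrating over at most one period,
\[
h-\min H\le\frac{3\sqrt{1+q}}q+\frac K{\sqrt q}\Big(2h+4\sqrt{1+q}\Big)^{1/2}.
\]
After division by $h$, the right-hand side tends to zero as $q\to\infty$, uniformly in $h\ge1/18$.
This proves \eqref{eq:H} for $q$ large in terms of $K$.

\emph{Step 2: a long interval of rotation.}
By \eqref{eq:Rbounds} and \eqref{eq:H} we have $\frac9{10}h-3R^2\le\frac12\dot\alpha^2\le h+R^2$.
Hence
\begin{equation}\label{eq:rotation}
h\le\dot\alpha^2\le3h\qquad\text{wherever }R^2\le h/10 .
\end{equation}
If $R^2\le h/10$ held everywhere, then $\alpha$ would be monotone and $2\pi|\omega|\ge\sqrt{hq}\ge\sqrt{q/18}$, contrary to \eqref{eq:qlarge}.
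Since $\min R^2\le\varepsilon<h/40$, there is thus a point $\xi_0$ with $R(\xi_0)^2=h/40$.
The interval $\Lambda:=[\xi_0,\xi_0+\lambda]$ is shorter than a period, so \eqref{eq:Rbounds} gives
\begin{equation}\label{eq:Rvar}
\int_\Lambda|\dot R|\,d\xi\le\sqrt{2\varepsilon\lambda}\le\sqrt{h/160}=\tfrac12R(\xi_0).
\end{equation}
Therefore $h/160\le R^2\le h/10$ on $\Lambda$, and \eqref{eq:rotation} applies there.
In particular $\alpha$ is monotone on $\Lambda$ and varies by at least $\lambda\sqrt h$, whence
\begin{equation}\label{eq:sin}
\int_\Lambda\sin^2\alpha\,d\xi\ge\frac1{\sqrt{3h}}\int_\Lambda\sin^2\alpha\,|\dot\alpha|\,d\xi
\ge\frac{\lambda\sqrt h-1}{2\sqrt{3h}}\ge\frac\lambda4-2 .
\end{equation}

\emph{Step 3: averaging.}
On $\Lambda$ we remove the oscillating part of $\dot R$ by setting
\[
G:=\dot R+\frac{R\sin\alpha}{\dot\alpha}.
\]
Then $|G|\le(\sqrt2+h^{-1/2})\sqrt{h/10}\le2\sqrt h$.
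When we differentiate using \eqref{eq:pendulum}, the terms $R\cos\alpha$ cancel:
\[
\dot G=-\frac{R^3\sin^2\alpha}{\dot\alpha^2}+\frac{\dot R\sin\alpha}{\dot\alpha}+\frac{R-\varepsilon^2R^{-3}}q-\frac{k_*'R\sin\alpha}{q\dot\alpha^2}.
\]
The bounds of Step 2, with $3\cdot160^{3/2}<7000$ and $h\ge1/18$, give
\[
\dot G\le-\frac{\sqrt h}{7000}\sin^2\alpha+\frac{|\dot R|}{\sqrt h}+\frac{(1+18K)\sqrt h}q .
\]
By \eqref{eq:Rvar} the middle term has integral at most $160^{-1/2}\le\sqrt h$ over $\Lambda$.
By \eqref{eq:qlarge} the last term also has integral at most $\sqrt h$.
Using \eqref{eq:sin}, we arrive at
\[
-4\sqrt h\le G(\xi_0+\lambda)-G(\xi_0)\le\Big(2-\frac{\lambda/4-2}{7000}\Big)\sqrt h<-5\sqrt h,
\]
a contradiction.
\end{proof}

It remains to show that a bounded force vanishes when $\varepsilon$ is small.

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $\varepsilon\le10^{-10}$ and let $\gamma\in\U$ be stationary.
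Proposition \ref{prop:force} gives $q\le M$.
Lemmas \ref{lem:coercive} and \ref{lem:basic}, together with $|T_x|=|\psi_x+k_*|$, then yield
\[
C^{-1}\le r\le C,\qquad \|r_x\|_2+\|T_x\|_2\le C,\qquad \|\tilde\psi\|_\infty\le C\varepsilon q .
\]
Since $\sigma=\varepsilon\IP QT$, we infer from \eqref{eq:stretch} and \eqref{eq:closing} that
\begin{equation}\label{eq:Ssmall}
S\le\int\IP QT(v-1)=\int\IP Q{\tilde T-T}\le C\varepsilon q^2 .
\end{equation}
Next multiply \eqref{eq:r} by $\IP QT/r$ and integrate by parts:
\[
\int\IP QT^2=\int\Big(\frac{r_x}r\IP Q{T_x}+\Big(1-\frac1{r^4}-\frac{r_x^2}{r^2}\Big)\IP QT\Big)
\le Cq\sqrt S\le C\sqrt\varepsilon\,q^2 .
\]
On the other hand, $c_0:=\min_{|e|=1}\|\IP e{\gamma_*'}\|_2$ is positive, because a closed immersed curve does not lie in a line.
Hence
\[
\|\IP QT\|_2\ge\|\IP Q{\tilde T}\|_2-q\|\tilde\psi\|_\infty\ge(c_0-C\varepsilon)q .
\]
For $\varepsilon$ small in terms of $\gamma_*$ these two estimates force $q=0$.
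Then $B=0$ by Lemma \ref{lem:basic}(iv) and $S=0$ by \eqref{eq:Ssmall}, so $\gamma$ is a translate of $\tilde\gamma$.
\end{proof}

\section{Convergence to the target}\label{sec:flow}

In this section constants may depend on $\gamma_*$, $\varepsilon$ and $\gamma_0$, but not on time.

\subsection{Global existence}

Modulo terms with at most three derivatives of $\gamma$, we have $\gamma_{xxxx}=v_{xxx}T+v\theta_{xxx}N$.
Thus \eqref{SRF} has the form
\[
\partial_t\gamma=-A(\gamma_x)\gamma_{xxxx}+a(x,\gamma_x,\gamma_{xx},\gamma_{xxx}),
\qquad
A=\frac\varepsilon{2v^3}\,T\otimes T+\frac1{v^4}\,N\otimes N .
\]
We use the standard local theory for such systems on $\S$: if $A$ and $a$ are smooth near the jets of a smooth initial datum and $A$ is symmetric and positive definite, then there is a unique smooth solution for a short time (see \cite{Eid69} or \cite[Chapter 3]{Bak11}).
Hence each $\gamma_0\in\U$ generates a unique smooth solution in $\U$ on a maximal interval $[0,t_{\max})$.
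By \eqref{eq:variation},
\begin{equation}\label{eq:dissipation}
\frac{dE}{dt}=-\int v^{-2}|P_x|^2 .
\end{equation}
We choose $\theta$ continuously in time and set $u:=\log v$.

\begin{prop}\label{prop:global}
Let $\varepsilon>0$ and $\gamma_0\in\U$.
Then $t_{\max}=\infty$, and for every $m\ge0$
\[
\sup_{t\ge0}\big(\|u\|_{C^m}+\|\tilde\psi\|_{C^m}\big)<\infty .
\]
If $\omega=0$, then also $1+\chi\psi\ge C^{-1}$ for all $\chi\in\X$ and $t\geq0$.
\end{prop}

\begin{proof}
By \eqref{eq:dissipation}, $B$ and $S$ are bounded on $[0,t_{\max})$.
Since $\int(r_x^2+r^2+r^{-2})=S+2$, we have $r^2+r^{-2}\le S+2$ at some point, and $\int|u_x|=2\int|r_x|/r\le S+2$.
With Lemma \ref{lem:coercive} this gives
\begin{equation}\label{eq:low}
\|u\|_\infty+\|\tilde\psi\|_\infty+\|u_x\|_2+\|\psi_x\|_2\le C,
\end{equation}
as well as the lower bound on $1+\chi\psi$.

Write $\partial_t\gamma=WT+VN$, so that $W=v^{-2}(\sigma_x-\theta_x\mu)$ and $V=v^{-2}(\mu_x+\theta_x\sigma)$.
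Then
\[
u_t=\frac{W_x-\theta_xV}v,\qquad \psi_t=\frac{V_x+\theta_xW}v,
\]
where
\begin{equation}\label{eq:sigmamu}
\theta_x=\psi_x+k_*,\qquad
\sigma=\varepsilon\Big(1-e^{-2u}-\frac{u_{xx}}2-\frac{u_x^2}4\Big),\qquad
\mu=e^{-u}(F_\psi-\psi_{xx}).
\end{equation}
Let $w=(w_1,w_2):=(u,\psi)$.
We denote by $\mathcal R_n$ any vector whose entries are finite sums of terms
\[
g(x,w)\prod_{l=1}^p\partial_x^{i_l}w_{j_l},\qquad p\ge0,\quad 1\le i_l\le n-1,\quad \sum_li_l\le n,
\]
where $g$ is smooth on the domain of $F$, and independent of $\psi$ if $\omega\ne0$.
By the first paragraph every such coefficient $g$ is bounded along the flow.
The equations above read $w_t=-D\,\partial_x^4w+\mathcal R_4$ with $D=\operatorname{diag}(\frac\varepsilon2e^{-3u},e^{-4u})$.
Differentiating, for $m\ge2$ we get $\partial_x^{m-2}w_t=-D\,\partial_x^{m+2}w+\mathcal R_{m+2}$.
Put $Y:=\|\partial_x^{m+2}w\|_2$.
As $D\ge\kappa$ for some constant $\kappa>0$,
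\[
\frac12\frac d{dt}\|\partial_x^mw\|_2^2=\int\IP{\partial_x^{m+2}w}{\partial_x^{m-2}w_t}\le-\kappa Y^2+Y\|\mathcal R_{m+2}\|_2 .
\]
The function $w_x$ has mean zero and is bounded in $L^2$ by \eqref{eq:low}.
The Gagliardo--Nirenberg inequality therefore gives
\[
\|\partial_x^iw\|_{2p}\le CY^{(i-\frac12-\frac1{2p})/(m+1)},\qquad 1\le i\le m+1,\quad p\ge1 .
\]
By H\"older's inequality, a term of $\mathcal R_{m+2}$ with $p\geq1$ factors has $L^2$-norm at most $CY^\nu$, where
\[
0\le\nu=\frac{\sum_li_l-\frac{p+1}2}{m+1}\le\frac{m+\frac12}{m+1}<1 .
\]
Here we used $i_1\le m+1$ if $p=1$, and $\sum_li_l\le m+2$ if $p\ge2$.
Young's and Poincar\'e's inequalities now yield
\[
\frac d{dt}\|\partial_x^mw\|_2^2\le-\kappa Y^2+C_m\le-\kappa\|\partial_x^mw\|_2^2+C_m .
\]
Hence $\|\partial_x^mw\|_2$ is bounded on $[0,t_{\max})$ for every $m\geq1$.

In particular all spatial derivatives of $\partial_t\gamma$ are bounded.
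If $t_{\max}$ were finite, then $\gamma(\cdot,t)$ would converge smoothly as $t\to t_{\max}$.
The limit would belong to $\U$ by the first paragraph, and the solution could be continued, a contradiction.
\end{proof}

\subsection{Decay of the energy}

We now combine these bounds with Theorem \ref{thm:stationary}.

\begin{lem}\label{lem:tozero}
Let $0<\varepsilon\le\varepsilon_0$ and $\gamma_0\in\U$.
Then $E\to0$ as $t\to\infty$, and for every $m\ge0$
\begin{equation}\label{eq:interp}
\|u\|_{C^m}+\|\tilde\psi\|_{C^m}+\|P\|_{C^m}+\|\partial_t\gamma\|_{C^m}\le C_mE^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:dissipation} there are times $t_n\to\infty$ with $\|P_x(\cdot,t_n)\|_2\to0$.
By Proposition \ref{prop:global}, a subsequence of $\gamma(\cdot,t_n)-\gamma(0,t_n)$ converges smoothly to a curve in $\U$, which is then stationary.
Its energy is zero by Theorem \ref{thm:stationary}.
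Since $E$ is non-increasing, $E\to0$.

Lemma \ref{lem:coercive} and $|u|\le|r-r^{-1}|$ give $\|u\|_2+\|\tilde\psi\|_2\le C\sqrt E$.
The inequality $\|\partial_x^mg\|_2^2\le\|g\|_2\|\partial_x^{2m}g\|_2$, Proposition \ref{prop:global} and Sobolev embedding then bound the first two terms in \eqref{eq:interp}.
The other two follow from \eqref{eq:sigmamu}, because $F_\psi(x,0)=0$.
\end{proof}

\begin{lem}\label{lem:decay}
Under the same assumptions there is $\delta>0$ such that $E\le Ce^{-4\delta t}$ for all $t\ge0$.
\end{lem}

\begin{proof}
At each time we test \eqref{eq:variation} with $\phi:=\gamma-\tilde\gamma-\int(\gamma-\tilde\gamma)$.
We have
\[
\phi_x=(v-\cos\tilde\psi)T+(\sin\tilde\psi)N,\qquad \|\phi\|_2\le\|\phi_x\|_2\le C\sqrt E,
\]
and thus
\[
-\int\IP{P_x}\phi=\int\sigma(v-1)+\int\sigma(1-\cos\tilde\psi)+\int\mu\sin\tilde\psi .
\]
The first term on the right is at least $\varepsilon S$ by \eqref{eq:stretch}.
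The second is bounded in modulus by $\|\sigma\|_\infty\|\tilde\psi\|_\infty^2=o(1)B$ as $t\to\infty$, by Lemmas \ref{lem:coercive} and \ref{lem:tozero}.
The same lemmas give
\[
\int\mu\sin\tilde\psi=\int\Big(\frac{\cos\tilde\psi}v\,\psi_x^2+\frac{\sin\tilde\psi}{v}\,F_\psi-\frac{v_x}{v^2}\,\psi_x\sin\tilde\psi\Big)\ge(1-o(1))B,
\]
since $v\to1$ in $C^1$, $\tilde\psi\to0$ uniformly, and $\tilde\psi F_\psi\ge F\ge0$.
For large $t$ we conclude that $E/2\le C\|P_x\|_2\sqrt E$, that is, $E\le C\|P_x\|_2^2$.
As $v$ is bounded, \eqref{eq:dissipation} gives $dE/dt\le-4\delta E$ for large $t$ and some $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:zero}]
The first assertion of Theorem \ref{thm:zero} is Lemma \ref{lem:admissible}.
In both theorems the source lies in $\U$, so the solution is global and immersed by Proposition \ref{prop:global}.
By \eqref{eq:interp} and Lemma \ref{lem:decay}, $\|\partial_t\gamma\|_{C^m}\le C_me^{-\delta t}$ for every $m$.
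Integrating in time, we see that $\gamma(\cdot,t)$ converges at this rate in every $C^m$ to a curve $\gamma_\infty\in\U$ with $E(\gamma_\infty)=0$.
By Lemma \ref{lem:coercive}, $\gamma_\infty=e^{i\beta}\gamma_*+b$, with $\beta=0$ if $\omega=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end by examining which further properties a solution of Yau's problem can have.

\subsection{Two obstructions}\label{subsec:obstruction}

It would be natural to ask for a flow of unparametrised curves.
Outside turning number $\pm1$, symmetry prevents such a flow from attracting all sources.

\begin{prop}
Let $|\omega|\ne1$, and suppose that $\gamma_*$ is not a multiple covering.
Consider any evolution law for immersions that has unique solutions and commutes with orientation-preserving reparametrisations.
Then some source with turning number $\omega$ does not converge to $\gamma_*$ in $C^1$, even modulo similarities and reparametrisations.
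\end{prop}

\begin{proof}
If $|\omega|\ge2$, let $\gamma_0$ be the $\omega$-fold circle and $n=|\omega|$.
If $\omega=0$, let $\gamma_0$ be a doubly covered figure-eight and $n=2$.
Then $\gamma_0(x+1/n)=\gamma_0(x)$, and by uniqueness the solution keeps this symmetry.
Its constant-speed parametrisations therefore have period $1/n$.
This property is invariant under similarities and passes to immersed $C^1$-limits, but $\gamma_*$ does not have it.
\end{proof}

The rotation in Theorem \ref{thm:main} also has a topological reason.
If a flow depended continuously on the source and carried all sources to the map $\gamma_*$ itself, locally uniformly in $C^1$, then it would contract the loop $\beta\mapsto e^{i\beta}\gamma_*$ in the space of immersions.
This is impossible, since the tangent at $x=0$ winds once along that loop.

Neither argument excludes the following.

\begin{prob}
Let $|\omega|=1$.
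Does every target admit a local parabolic flow, invariant under reparametrisation, that attracts all immersed sources with turning number $\omega$?
\end{prob}

\begin{prob}
Let $\omega=0$.
Is there a local parabolic flow for which the initial choice of rotation and parametrisation in Theorem \ref{thm:zero} is unnecessary?
\end{prob}

\subsection{Embedded curves}

If both curves are embedded and integral terms are allowed, then a second-order flow of unparametrised curves suffices.
We rely on the theorem of Gage--Hamilton \cite{GH86} and Grayson \cite{Gra87}: the curve shortening flow of a smooth embedded closed curve enclosing area $A_0$ stays embedded, encloses area $A_0-2\pi\tau$ at each time $\tau<A_0/2\pi$, and converges smoothly to the unit circle after centring and rescaling to area $\pi$.

Let $\gamma_*$ be embedded.
By the smooth Schoenflies theorem there is a diffeomorphism $\Phi$ of $\R^2$ taking the unit circle onto $\gamma_*(\S)$.
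For an embedded curve $\gamma$ put $\eta=\Phi^{-1}\circ\gamma$.
Let $\vec\kappa$ be the curvature vector of $\eta$, and let $A$ and $c$ be the area and centroid of the region it encloses.
Consider the flow
\begin{equation}\label{eq:embedded}
\partial_t\gamma=D\Phi(\eta)\Big[\vec\kappa+\Big(\frac{2\pi}A-1\Big)(\eta-c)-c\Big].
\end{equation}
Its normal velocity is $|D\Phi^{-1}(\gamma)T|^{-2}k$ plus a function of $\gamma$, $T$, $A$ and $c$, so it is parabolic.

\begin{prop}\label{prop:embedded}
For every smooth embedded closed source, \eqref{eq:embedded} has a solution that stays embedded for all $t\geq0$ and converges smoothly to $\gamma_*$, up to reparametrisation.
\end{prop}

\begin{proof}
Let $\zeta(\tau)$ be the curve shortening flow of $\eta_0=\Phi^{-1}\circ\gamma_0$, with initial area $A_0$ and centroid $c_\zeta(\tau)$.
Then $dc_\zeta/d\tau=Z(\zeta)$, where $Z(\zeta)$ is $-\int_\zeta\kappa\,(\zeta-c_\zeta)\,ds$ divided by the enclosed area, and $\kappa$ is the curvature for the inner normal.
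The functional $Z$ is translation invariant, is homogeneous of degree $-1$, and vanishes on circles.
Define
\[
A(t):=\pi+(A_0-\pi)e^{-2t},\qquad
\rho(t):=\exp\int_0^t\Big(\frac{2\pi}A-1\Big)dt',\qquad
\tau(t):=\int_0^t\rho^{-2}\,dt'.
\]
Differentiation shows that $A/\rho^2=A_0-2\pi\tau$.
Since $\rho\to\infty$, we have $\tau(t)\nearrow A_0/2\pi$.
The curves $\hat\eta(t):=\rho(t)(\zeta-c_\zeta)(\tau(t))$ are thus embedded, enclose area $A(t)$, and converge smoothly to the unit circle.
They satisfy
\[
\partial_t\hat\eta=\vec\kappa+\Big(\frac{2\pi}A-1\Big)\hat\eta-Z(\hat\eta).
\]
Let $c$ solve $c'=Z(\hat\eta)-c$ with $c(0)=c_\zeta(0)$.
As $Z(\hat\eta)\to0$, also $c\to0$.
Then $\gamma=\Phi(\hat\eta+c)$ solves \eqref{eq:embedded} and has the stated properties.
\end{proof}

\begin{prob}
Can the conclusion of Proposition \ref{prop:embedded} be achieved by a local flow?
\end{prob}

\end{document}
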